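# Minimax Invariance Pursuit from Heterogeneous Environments via Thresholded Invariance Regularization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the estimation of a regression function that is invariant across $K$ environments, each with $n$ observations, in the presence of endogenously spurious variables. Gu, Fang, Bühlmann and Fan proved an oracle inequality for their FAIR neural network estimator. Its squared error has an oracle term at sample size $n$ and a selection term that is quadratic in a hyper-parameter, which must exceed an unknown bias-to-heterogeneity ratio $\gamma^\star$. We show that a thresholded version of FAIR attains the oracle term at the pooled sample size $nK$ and a selection term that is linear in $\gamma^\star$, without knowing $\gamma^\star$. The selection term also vanishes under a much weaker signal condition. We prove matching lower bounds, up to logarithmic factors, over all neural network approximation classes and over hierarchical composition models with a Lipschitz component. For Hölder classes we find the minimax rate up to constants, apart from one regime of low smoothness and large $\gamma^\star$. There the cost of selection is a testing rate. With finitely many environments and $\gamma^\star$ of constant order, it is negligible exactly when the spurious associations are at least half as smooth as the invariant one.

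## 1 Introduction

Least squares on pooled data uses every covariate that helps prediction, including those whose association with the response is an accident of the environment. Invariance pursuit keeps only the associations that persist across environments. Gu, Fang, Bühlmann and Fan (2024), henceforth GFBF, showed that this can be done nonparametrically under a minimal identification condition. This paper determines how accurately it can be done.

### 1.1 The Model under Study

In each environment $e\in[K]$ we observe $n$ i.i.d. copies of $(X,Y)\sim\mu^{(e)}$, with $X\in\mathbb R^d$. Put $N=nK$ and $\bar\mu=K^{-1}\sum_e\mu^{(e)}$. Let $m^{(e,S)}$ and $\bar m^{(S)}$ be the conditional means of $Y$ given $X_S$ under $\mu^{(e)}$ and $\bar\mu$. The model is that, for an unknown set $S^\star$,
$$m^{(e,S^\star)}=m^\star\qquad\text{for all }e\in[K].\tag{1.1}$$

Write $\|\cdot\|_{2,e}$ and $\|\cdot\|_2$ for the $L_2$ norms under $\mu^{(e)}$ and $\bar\mu$. Following GFBF, we measure the bias and the heterogeneity of a set $S$ by
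$$\mathsf b(S)=\|\bar m^{(S\cup S^\star)}-m^\star\|_2^2,\qquad \mathsf d(S)=\frac1K\sum_e\|m^{(e,S)}-\bar m^{(S)}\|_{2,e}^2 .$$
With $\max\emptyset=0$ and $\min\emptyset=\infty$, define
$$\gamma^\star=\max_{\mathsf b(S)>0}\frac{\mathsf b(S)}{\mathsf d(S)},\qquad \mathsf d_{\min}=\min_{\mathsf d(S)>0}\mathsf d(S),\qquad s_{\min}=\min_{S\not\supseteq S^\star}\inf_{g}\|g(X_S)-m^\star\|_2^2 .$$
The identification condition of GFBF implies $\gamma^\star<\infty$.

Their main theorem concerns ReLU networks $h$ of a fixed width $W$ and depth $L$. Let
$$\epsilon_\star=\inf_{h(x_{S^\star})}\|h-m^\star\|_2+\frac{WL\log^{3/2}n}{\sqrt n},\qquad \epsilon_1=\epsilon_\star+\max_{e,S}\inf_{h(x_S)}\|h-m^{(e,S)}\|_{2,e}.$$
If $\gamma\ge8\gamma^\star$, the FAIR-NN estimator satisfies, with high probability,
$$\|\hat g-m^\star\|_2^2\lesssim\epsilon_\star^2+(1+\gamma)^2\epsilon_1^2\cdot\mathbf 1\Big\{\epsilon_1\gtrsim\frac{1\wedge s_{\min}\wedge\gamma\,\mathsf d_{\min}}{1+\gamma}\Big\}.\tag{1.2}$$
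We quote the bound in the form given by their general Theorem B.1, from which it is derived. That form has the factor $1+\gamma$, and one network approximates $m^\star$ in all environments.

### 1.2 Our Remedy: Thresholding the Invariance Penalty

The FAIR penalty is the reduction in squared error obtained by refitting a predictor separately in each environment. This reduction is noisy even for $S^\star$, and FAIR multiplies the noise by $\gamma$. We penalize only the part of the reduction that exceeds a threshold $\lambda$. We also let the pooled fit and the separate fits choose their own network sizes. The threshold allows $\gamma=\infty$, and the separate sizes allow the pooled fit to exploit all $N$ observations.

### 1.3 New Contributions

**A sharper oracle inequality.** Let $\delta_\star$ be the oracle error for $m^\star$ from $N$ observations, and $\delta_1$ the oracle error for the $m^{(e,S)}$ from $n$ observations. For $\lambda\asymp\delta_\star^2$, Theorem 1 gives
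$$\|\hat g-m^\star\|_2^2\lesssim\delta_\star^2+\gamma^\star\tau^2\,\mathbf 1\{\tau^2\ge\mathsf d_{\min}\},\qquad\tau^2\asymp\delta_\star^2+\delta_1^2 .\tag{1.3}$$
Compared with (1.2), the first term uses the pooled sample size and $(1+\gamma)^2$ becomes $\gamma^\star$. The signal condition involves the squared error instead of the error, and $s_{\min}$ disappears. The estimator needs a bound on $\delta_\star$ or a bound on $\gamma^\star$, and Proposition 1 shows that one cannot do without both.

**Optimality.** Theorem 2 shows that (1.3) is minimax optimal up to logarithmic factors. The pooled size in the first term, the factor $\gamma^\star$, the per-environment size in $\tau$ and the position of the indicator are all sharp.

**Hölder classes.** For Hölder classes, Theorem 3 replaces $\tau^2$ by a faster testing rate and removes the logarithmic factors. Remark 4 lists the cases that remain open.

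### 1.4 Related Works and Comparisons

Invariant prediction originates with Peters et al. (2016), and Heinze-Deml et al. (2018) give nonlinear versions. Choosing predictive sets among those that pass an invariance test, as our estimator does when $\gamma=\infty$, is an idea of Rojas-Carulla et al. (2018) and Pfister et al. (2021). For linear models, non-asymptotic guarantees for invariance penalties appear in Fan, Fang, Gu and Zhang (2024) and Zhang et al. (2026). Lower bounds in various linear models are given by Goddard et al. (2022), Li and Zhang (2024) and Zhou et al. (2026). To our knowledge, (1.2) is the best available guarantee for the nonparametric model, and no lower bound on its selection term was known.

Like (1.2), our results concern global minimizers. Gu et al. (2025) show that invariance pursuit is NP-hard already in the linear case.

The proofs borrow several tools:

- Complexity penalties (Barron et al., 1999) and offset symmetrization (Liang et al., 2015) give the oracle inequality.
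- Theorem 3 uses a quadratic test as in Ingster and Sapatinas (2009), with an undersmoothed cross-fitted pilot as in Newey and Robins (2018). Lu et al. (2016) study a related heterogeneity test.
- The lower bound adapts the second-moment method for spiked tensors (Montanari et al., 2015).
- Proposition 1 is in the spirit of Shah and Peters (2020).

### 1.5 Notations

Let $\mathsf R_e(h)=\mathbb E_{\mu^{(e)}}(Y-h(X))^2$, let $\hat{\mathsf R}_e$ be its empirical version, and let $\mathsf R,\hat{\mathsf R}$ be their averages over $e$. Networks are fully connected ReLU networks with unrestricted weights. Constants $c,C$, and those implicit in $\lesssim$, depend only on $d$, $C_0$ below and the parameters of the function classes. They never depend on $n$, $K$ or the signal strengths. We assume that empirical minima are attained; $N^{-1}$-approximate minimizers in (2.1) change only the constants.

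## 2 Thresholded FAIR Estimator Using Neural Networks

### 2.1 Setup

**Condition 1 (Model and Regularity Conditions).** For a constant $C_0\ge3$:

(a) The $K$ samples are independent, $N\ge3$, and (1.1) holds.

(b) $\mu^{(e)}(|Y|\ge t)\le C_0e^{-t^2/(2C_0)}$ for all $e$ and $t\ge0$.

(c) $|m^{(e,S)}|\le C_0$ for all $e$ and $S$.

The covariate distributions are arbitrary and need not overlap.

### 2.2 Proposed Estimator

Let $\mathcal H$ be the set of networks with $WL\le N$, with output truncated to $[-C_0,C_0]$. Let $\mathcal H_S$ consist of those that depend only on $x_S$. Let $\mathsf c(h)$ be the least value of $(WL)^2\log^3N$ over the architectures that realize $h$. For a constant $\kappa\ge1$, define
$$\hat{\mathsf L}(S)=\min_{h\in\mathcal H_S}\Big\{\hat{\mathsf R}(h)+\frac{\kappa\mathsf c(h)}N\Big\},\qquad\hat{\mathsf L}_e(S)=\min_{h\in\mathcal H_S}\Big\{\hat{\mathsf R}_e(h)+\frac{\kappa\mathsf c(h)}n\Big\}.\tag{2.1}$$
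Let $\hat g_S$ be the first minimizer, and put $\hat{\mathsf d}(S)=\hat{\mathsf L}(S)-K^{-1}\sum_e\hat{\mathsf L}_e(S)$. The estimator is $\hat g=\hat g_{\hat S}$, where
$$\hat S\in\operatorname*{argmin}_{S\subseteq[d]}\big\{\hat{\mathsf L}(S)+\gamma\,(\hat{\mathsf d}(S)-\lambda)_+\big\}.\tag{2.2}$$
We use $\infty\cdot0=0$, so $\gamma=\infty$ imposes the constraint $\hat{\mathsf d}(S)\le\lambda$.

### 2.3 Non-Asymptotic Result

Define
$$\delta_\star^2=\inf_{h\in\mathcal H_{S^\star}}\Big\{\|h-m^\star\|_2^2+\frac{\mathsf c(h)}N\Big\},\qquad\delta_1^2=\max_S\frac1K\sum_e\inf_{h\in\mathcal H_S}\Big\{\|h-m^{(e,S)}\|_{2,e}^2+\frac{\mathsf c(h)}n\Big\}.$$
Let $\omega(t)=\max\{\mathsf b(S):\mathsf d(S)\le t\}$. When $\gamma^\star<\infty$,
$$\omega(t)\le(4C_0^2\wedge\gamma^\star t)\,\mathbf 1\{t\ge\mathsf d_{\min}\}.\tag{2.3}$$

**Theorem 1 (Oracle Inequality for Thresholded FAIR).** *Assume Condition 1, and let $\kappa$ be a large enough constant depending only on $(d,C_0)$. Suppose that either*
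$$\text{(I)}\ \ 1\vee4\gamma^\star\le\gamma<\infty\text{ and }\lambda\ge0,\qquad\text{or}\qquad\text{(II)}\ \ \gamma=\infty\text{ and }\lambda\ge2\kappa\delta_\star^2 .$$
*Put $\tau^2=8\lambda+16\kappa(\delta_\star^2+\delta_1^2)$ and $\pi=\gamma(2\kappa\delta_\star^2-\lambda)_+$. With probability at least $1-N^{-100}$, the following hold.*

*(a) $\mathsf d(\hat S)\le\tau^2$ and*
$$\|\hat g-m^\star\|_2^2\le6\kappa\delta_\star^2+6\,\omega(\tau^2)+3\pi .$$

*(b) If $\gamma^\star<\infty$, $\tau^2<\mathsf d_{\min}$ and $6\kappa\delta_\star^2+3\pi<s_{\min}$, then $S^\star\subseteq\hat S$, $m^{(e,\hat S)}=m^\star$ for all $e$, and $\|\hat g-m^\star\|_2^2\le6\kappa\delta_\star^2$.*

Under (II) we have $\pi=0$, and (2.3) gives (1.3).

**Remark 1 (Comparison with (1.2)).** GFBF assume $K\le n^{C_0}$, so that $\delta_\star\lesssim\epsilon_\star$ and $\delta_1\lesssim\epsilon_1$ for every architecture. With $\lambda=0$, case (I) uses only their hyper-parameter $\gamma$ and gives
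$$\|\hat g-m^\star\|_2^2\lesssim\gamma\delta_\star^2+\gamma^\star\delta_1^2 .$$
It gives variable screening and the rate $\delta_\star$ once $\delta_\star^2+\delta_1^2\lesssim\mathsf d_{\min}$ and $\gamma\delta_\star^2\lesssim s_{\min}$. So Theorem 1 improves on (1.2) even without a threshold.

**Remark 2 (Dependent Environments).** GFBF allow dependence across environments. Theorem 1 remains true in that case if $\mathsf c(h)/N$ is replaced by $\mathsf c(h)/n$ in $\hat{\mathsf L}$ and $\delta_\star$. Indeed, independence enters only through (A.2) below, which is then replaced by the average of (A.1).

Case (I) requires a bound on $\gamma^\star$ and case (II) a bound on $\delta_\star$. Some such input is unavoidable.

**Proposition 1 (One Tuning Input Is Necessary).** *Let $d=1$ and $K=2$, and fix $C>0$. For all large $n$, no estimator satisfies $\|\hat g-m^\star\|_2^2\le C(\delta_\star^2+\gamma^\star\delta_1^2)$ with probability at least $3/4$ in every instance of Condition 1 with $\gamma^\star<\infty$.*

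## 3 Minimax Rates for Invariance Pursuit

### 3.1 Setup

Fix classes $\mathcal C^\star,\mathcal C_0$ of functions on $[0,1]^d$ and numbers $\Gamma,\Delta\in[0,\infty)$. Let $\mathcal P$ consist of the instances of Condition 1 with $X\in[0,1]^d$ and
$$m^\star\in\mathcal C^\star,\qquad m^{(e,S)}\in\mathcal C_0\ \text{ for all }e,S,\qquad\gamma^\star\le\Gamma,\qquad\mathsf d_{\min}\ge\Delta .$$
Taking $\Delta=0$ imposes no signal condition. The minimax risk is
$$\mathfrak M=\inf\Big\{r>0:\ \inf_{\hat g}\sup_{\mathcal P}\mathbb P(\|\hat g-m^\star\|_2^2>r)\le1/4\Big\}.$$
The two classes will have exponents $\alpha^\star\ge\alpha_0>0$. All the rates below have the form
$$\mathcal R(r;u)=r_\star+(1\wedge\Gamma r)\,\mathbf 1\{\Delta\le ur\},\qquad r_\star=N^{-2\alpha^\star/(2\alpha^\star+1)}.$$

### 3.2 Optimality of the Oracle Inequality

Like (1.2), Theorem 1 depends on the regression functions only through their network approximation errors. The natural classes for it are therefore the following.

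**Definition 1 (Approximation Class).** $\mathcal A(\alpha,A)$ is the set of $m$ such that, for every $s\ge2$, some network $h$ with $(WL)^2\le As\log^4s$ satisfies $\sup_{[0,1]^d}|h-m|\le As^{-\alpha}$.

**Definition 2 (Hierarchical Composition Model; Kohler and Langer, 2021).** Let $\mathcal O\subset[1,\infty)\times\mathbb N$ be finite. The class $\mathrm{HCM}(0,\mathcal O,A)$ consists of the coordinate maps. The class $\mathrm{HCM}(l,\mathcal O,A)$ consists of the maps $g(f_1,\dots,f_t)$, where $f_i\in\mathrm{HCM}(l-1,\mathcal O,A)$ and $g:\mathbb R^t\to\mathbb R$ has $\beta$-Hölder norm at most $A$, for some $(\beta,t)\in\mathcal O$. Its exponent is $\min_{\mathcal O}\beta/t$.

We use one approximation result (Lu et al., 2021; Fan, Gu and Zhou, 2024, Proposition 3.4).

**Fact 1.** *If $m$ lies in a composition model with exponent $\alpha$, then for every $s\ge2$ a network of depth $O(1)$ and width $O(\sqrt s\log s)$ approximates $m$ within $O(s^{-\alpha})$, uniformly on a fixed cube.*

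In particular, the composition model is contained in $\mathcal A(\alpha,A')$ for a constant $A'$.

**Theorem 2 (Minimax Rate for Neural Network Classes).** *Let $2\le K\le n^{C_0}$ and $r_1=n^{-2\alpha_0/(2\alpha_0+1)}$. Consider either of the following settings.*

*(i) $\mathcal C^\star=\mathcal A(\alpha^\star,A)$ and $\mathcal C_0=\mathcal A(\alpha_0,A)$, with any $\alpha^\star\ge\alpha_0>0$, any $d\ge1$, and $A$ a large enough constant.*

*(ii) $\mathcal C^\star=\mathrm{HCM}(l,\mathcal O^\star,A)$ and $\mathcal C_0=\mathrm{HCM}(l,\mathcal O,A)$, with $\mathcal O^\star\subseteq\mathcal O$. Here $\mathcal O$ contains a pair with $\beta=1$, $\mathcal O^\star$ contains a pair with $t\ge2$, and $d,l,A$ exceed constants depending on $(\mathcal O,C_0)$.*

*Then, for all $\Gamma$ and $\Delta$,*
$$c\,\mathcal R(r_1;c)\ \le\ \mathfrak M\ \le\ C\log^7N\cdot\mathcal R(r_1;C\log^7N).$$
*The upper bound is attained by (2.2) with $\gamma=\infty$ and $\lambda=Cr_\star\log^7N$. This choice uses none of $\alpha_0,\Gamma,\Delta$, and the upper bound holds for all composition models.*

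Up to logarithmic factors, when $\Delta=0$ uniform consistency is possible if and only if $\Gamma r_1\to0$. The bound (1.2) requires $\Gamma^2r_1\to0$. Additional environments reduce the oracle term, but in the worst case they do not reduce the selection term.

### 3.3 A Faster Rate for Hölder Classes

In Theorem 2, detecting a spurious association is as hard as estimating it. Under classical smoothness, detection is easier.

**Theorem 3 (Minimax Rate for Hölder Classes).** *Let $\mathcal C^\star$ and $\mathcal C_0$ be Hölder balls on $[0,1]^d$ of orders $\beta^\star\ge\beta_0>0$ and large enough constant radius. Put $\alpha^\star=\beta^\star/d$ and $\alpha_0=\beta_0/d$. Restrict $\mathcal P$ to instances with $|Y|\le C_0$ in which $X$ has a density $p_e\in[C_0^{-1},C_0]$ in each environment. Let $n\ge4$, $K\ge2$ and*
$$r_2=(n\sqrt K)^{-4\alpha_0/(4\alpha_0+1)}.$$
*If $\beta^\star>d/4$, or if $\Gamma\le C_0N^{2(\alpha^\star)^2/(2\alpha^\star+1)}$, then*
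$$c\,\mathcal R(r_2;c)\le\mathfrak M\le C\,\mathcal R(r_2;C).$$
*The lower bound holds without either restriction.*

The densities are unknown and need not be smooth, and $K$ may be arbitrarily large relative to $n$.

**Remark 3 (When Not Knowing $S^\star$ Costs Nothing).** Take $\Gamma\asymp1$ and $\Delta=0$. For bounded $K$, the oracle rate $r_\star$ is attainable if and only if $\beta_0\ge\beta^\star/2$. For $\beta_0=\beta^\star$, it is attainable if and only if $K^{2\alpha^\star}\lesssim n$.

**Remark 4 (What Remains Open).** We do not determine the logarithmic factors in Theorem 2, or the rate for composition models outside (ii). Theorem 3 leaves open the case where $\beta^\star\le d/4$ and $\Gamma$ exceeds the stated power of $N$. In that case our test cannot remove $m^\star$ accurately enough under a rough design. A similar difficulty arises in variance estimation (Aronow and Lopatto, 2026).

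## Appendix A. Proofs for Section 2

### A.1 Technical Lemmas

**Lemma 1.** *If $g$ depends only on $x_S$, then $\mathsf R(g)-\mathsf R(m^\star)\ge\frac12\|g-m^\star\|_2^2-2\mathsf b(S)$.*

*Proof.* Let $\bar m=\bar m^{(S\cup S^\star)}$. Both $g$ and $m^\star$ are functions of $x_{S\cup S^\star}$, so $\mathsf R(g)-\mathsf R(m^\star)=\|g-\bar m\|_2^2-\mathsf b(S)$. Now use $\|g-m^\star\|_2^2\le2\|g-\bar m\|_2^2+2\mathsf b(S)$. ∎

**Lemma 2.** *Let $(X_i,Y_i)$, $i\le M$, be independent. Suppose that the $Y_i$, fixed functions $h_i^0$, and the members of a class $\mathcal G$ are bounded by $B\ge1$. Suppose that on any $M$ points $\mathcal G$ has a sup-norm $1/M$-net of size at most $e^H$. For $h\in\mathcal G$ put*
$$u_i=(h-h_i^0)(X_i),\qquad\ell_i=(Y_i-h(X_i))^2-(Y_i-h^0_i(X_i))^2 .$$
*Then, with probability at least $1-2e^{-t}$, all $h\in\mathcal G$ satisfy*
$$\Big|\sum_i(\ell_i-\mathbb E\ell_i)\Big|\le\frac18\sum_i\mathbb Eu_i^2+CB^2(1+H+t).$$

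*Proof.* Fix a sign and let $\phi_i=\pm\ell_i+u_i^2/16$, so that $|\phi_i|\le5B|u_i|$. We must bound
$$U=\sup_h\sum_i\Big\{\pm(\ell_i-\mathbb E\ell_i)-\tfrac18\mathbb Eu_i^2\Big\}=\sup_h\sum_i\Big\{\phi_i-\mathbb E\phi_i-\tfrac1{16}(u_i^2+\mathbb Eu_i^2)\Big\}.$$
Introduce an independent copy of the sample and Rademacher signs $\varepsilon_i$. Jensen's inequality and Cauchy–Schwarz give
$$\mathbb Ee^{\theta U}\le\mathbb E\exp\Big\{2\theta\sup_h\sum_i(\varepsilon_i\phi_i-u_i^2/16)\Big\}.$$
Condition on the data and take $\theta=1/(400B^2)$. For a single $h$, the expectation over the signs is at most $\exp\{(50\theta^2B^2-\theta/8)\sum_iu_i^2\}=1$. Moving $h$ to the net changes the sum by at most $CB$. Hence $\mathbb Ee^{\theta U}\le e^{H+C}$, and Markov's inequality finishes the proof. ∎

### A.2 Proof of Theorem 1

**Step 1. Uniform deviation bounds.** Put
$$\mathsf Z_e(h,S)=(\hat{\mathsf R}_e-\mathsf R_e)(h)-(\hat{\mathsf R}_e-\mathsf R_e)(m^{(e,S)}),\qquad\mathsf J_S(h)=\frac1K\sum_e\|h-m^{(e,S)}\|_{2,e}^2 .$$
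We claim that with probability at least $1-N^{-100}$, for all $h\in\mathcal H$, $S$ and $e$,
$$|\mathsf Z_e(h,S)|\le\tfrac18\|h-m^{(e,S)}\|_{2,e}^2+\kappa\mathsf c(h)/n,\tag{A.1}$$
$$\Big|\frac1K\sum_e\mathsf Z_e(h,S)\Big|\le\tfrac18\mathsf J_S(h)+\kappa\mathsf c(h)/N.\tag{A.2}$$

Truncate $Y$ at $B=C\sqrt{\log N}$. By Condition 1(b), this leaves the data unchanged with probability at least $1-N^{-101}$, and it changes each $\mathbb E\ell_i$ by at most $1/N$.

A ReLU network class with $p$ parameters and depth $L$ has pseudo-dimension $V\lesssim pL\log p$ (Bartlett et al., 2019, Theorem 7). Here this gives $V\lesssim(WL)^2\log N$. On $M\le N$ points, the logarithm of its sup-norm covering number at radius $1/M$ is $O(V\log N)$ (Anthony and Bartlett, 1999, Theorem 12.2).

Apply Lemma 2 with $H\lesssim(WL)^2\log^2N$ and $t=C\log N$, both to each environment and to the pooled sample. In each case take $h_i^0=m^{(e,S)}$ for an observation from environment $e$. A union bound over the architectures, the sets $S$ and the $K+1$ samples proves the claim. We work on this event from now on.

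**Step 2. Bounds on $\hat{\mathsf d}$.** For $h\in\mathcal H_S$ we have $\mathsf R_e(h)-\mathsf R_e(m^{(e,S)})=\|h-m^{(e,S)}\|_{2,e}^2$. We also have $\mathsf J_S(h)\ge\mathsf d(S)$, because $\bar m^{(S)}$ minimizes $\mathsf J_S$ over functions of $x_S$.

Let $\hat{\mathsf B}(S)=K^{-1}\sum_e\hat{\mathsf R}_e(m^{(e,S)})$, so that $\hat{\mathsf B}(S^\star)=\hat{\mathsf R}(m^\star)$. By (A.1),
$$0\le\frac1K\sum_e\hat{\mathsf L}_e(S)-\hat{\mathsf B}(S)\le2\kappa\delta_1^2 .$$
By (A.2),
$$\hat{\mathsf L}(S)-\hat{\mathsf B}(S)\ge\tfrac78\mathsf d(S),\qquad\hat{\mathsf L}(S^\star)-\hat{\mathsf R}(m^\star)\le2\kappa\delta_\star^2.\tag{A.3}$$
Therefore
$$\hat{\mathsf d}(S)\ge\tfrac78\mathsf d(S)-2\kappa\delta_1^2,\qquad\hat{\mathsf d}(S^\star)\le2\kappa\delta_\star^2.\tag{A.4}$$

**Step 3. The basic inequality.** Let $r=\|\hat g-m^\star\|_2^2$. Lemma 1, together with (A.2) for the set $S^\star$, gives
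$$\hat{\mathsf L}(\hat S)-\hat{\mathsf R}(m^\star)\ge\tfrac38r-2\mathsf b(\hat S).\tag{A.5}$$
Compare $\hat S$ with $S^\star$ in (2.2). By (A.3)–(A.5),
$$\tfrac38r-2\mathsf b(\hat S)+\gamma\big(\tfrac78\mathsf d(\hat S)-2\kappa\delta_1^2-\lambda\big)_+\le2\kappa\delta_\star^2+\pi.\tag{A.6}$$

Suppose $\mathsf d(\hat S)>\tau^2$. Then the positive part in (A.6) is at least $\frac34\mathsf d(\hat S)$. Under (II) this is impossible, because the right side is finite. Under (I) we have $2\mathsf b(\hat S)\le\frac12\gamma\mathsf d(\hat S)$, so
$$\tfrac14\gamma\mathsf d(\hat S)\le2\kappa(1+\gamma)\delta_\star^2\le4\kappa\gamma\delta_\star^2 .$$
This gives $\mathsf d(\hat S)\le\tau^2$, a contradiction. Hence $\mathsf d(\hat S)\le\tau^2$ and $\mathsf b(\hat S)\le\omega(\tau^2)$. Part (a) now follows from (A.6).

**Step 4. Variable screening.** Under the hypotheses of (b), we get $\mathsf d(\hat S)=0$ and $\omega(\tau^2)=0$. Part (a) then gives $r<s_{\min}$, so $S^\star\subseteq\hat S$. Since $\mathsf b(\hat S)=\mathsf d(\hat S)=0$, it follows that $m^{(e,\hat S)}=m^\star$ for every $e$.

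Finally, $\mathcal H_{S^\star}\subseteq\mathcal H_{\hat S}$ implies $\hat{\mathsf L}(\hat S)\le\hat{\mathsf L}(S^\star)$. By (A.3) and (A.5), $\frac38r\le2\kappa\delta_\star^2$. ∎

### A.3 Proof of Proposition 1

Let $\zeta(x)=2x-1$ on $[0,1]$, and let $\rho\in(0,1/4)$ be small in terms of $C$. In all instances below, $Y=(1+(-1)^e\rho)\zeta(X)+\xi$ in environment $e$, where $\xi$ is an independent random sign.

In the first instance, $X$ is uniform in both environments. Then $S^\star=\emptyset$, $m^\star=0$, $\gamma^\star=\rho^{-2}$ and $\delta_\star^2+\delta_1^2\lesssim\log^3n/n$. For large $n$, the assumed bound gives $\|\hat g\|_2\le0.1$ with probability at least $3/4$.

For the other instances, split $[0,1]$ into $M$ equal intervals. In each interval, a fair coin assigns one half to environment 1 and the other half to environment 2. Let $X$ be uniform on the part assigned to its environment. The supports are disjoint, so (1.1) holds with $S^\star=\{1\}$ and $\gamma^\star=0$. The pooled law of $X$ is still uniform, $\|m^\star-\zeta\|_2\le\rho$, and $\delta_\star^2\le\rho^2+O(\log^3n/n)$. So $\|\hat g-\zeta\|_2\le0.1$ with probability at least $3/4$.

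Average over the coins. The event that no two observations share an interval has the same probability in the mixture and in the first instance, and the data have the same law on it. The total variation distance is thus at most $2n^2/M$. Since $\|\zeta\|_2>0.5$, letting $M\to\infty$ gives a contradiction. ∎

## Appendix B. Proofs of the Lower Bounds

### B.1 Reduction to Detecting a Spiked Tensor

Throughout this appendix, $X$ is uniform on $[0,1]^d$ in every environment. A *block system* consists of a nonempty $T\subseteq[d]$, integers $k,D\ge1$, and functions $\varphi_i$ of $x_T$, indexed by $i\in[D]^k$. These have disjoint supports and satisfy, for some $v\in(0,1]$,
$$|\varphi_i|\le1,\qquad\int\varphi_i^2=vD^{-k},\qquad\int\varphi_i\,dx_j=0\quad\text{for each }j\in T.$$
For $0<\rho\le1/2$ and $\sigma=(\sigma^1,\dots,\sigma^k)$ with $\sigma^j\in\{\pm1\}^D$, put
$$f_\sigma=\rho\sum_i\sigma^1_{i_1}\cdots\sigma^k_{i_k}\varphi_i,\qquad\zeta(x)=\prod_{j\in T}(2x_j-1).$$
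Both functions have conditional mean zero given $X_S$ unless $S\supseteq T$.

**Lemma 3.** *There are universal constants $c_0,D_0>0$ such that the following hold.*

*(a) Suppose $k=1$, $D\ge D_0$ and $N\rho^2\le c_0D$, and that $\mathcal C^\star\cap\mathcal C_0$ contains $0$ and every $f_\sigma$. Then $\mathfrak M\ge v\rho^2/8$.*

*(b) Suppose $a\zeta\in\mathcal C^\star\cap\mathcal C_0$ and $a\zeta+f_\sigma\in\mathcal C_0$ for all $a\in[0,1]$ and all $\sigma$. Suppose also that $K\ge2$, $\Delta\le v\rho^2/2$ and*
$$K(n\rho^2)^2\le c_0D^k,\qquad\text{with }n\rho^2\le D/4\text{ if }k\ge2 .$$
*Then $\mathfrak M\ge\frac14\,3^{-|T|}(1\wedge\Gamma v\rho^2/2)$.*

*Proof of (a).* Let $Y\in\{\pm1\}$ have conditional mean $f_\sigma(X)$ in all environments. Then $m^\star=f_\sigma$, $\gamma^\star=0$ and $\mathsf d_{\min}=\infty$. The Varshamov–Gilbert bound gives $2^{D/8}$ sign vectors with $\|f_\sigma-f_{\sigma'}\|_2^2\ge v\rho^2/2$ for each pair. The Kullback–Leibler divergences between the corresponding data laws are at most $6N\rho^2$. Fano's inequality (Tsybakov, 2009, Chapter 2) gives the claim.

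*Proof of (b).* **Step 1. The two hypotheses.** Let $a^2=1\wedge\Gamma v\rho^2/2$ and $Y=a\zeta(X)+\xi$, with $\xi\in\{\pm1\}$.

Under $P_0$, $\xi$ is an independent fair sign. Then $S^\star=T$, $m^\star=a\zeta$, $\gamma^\star=0$ and $\mathsf d_{\min}=\infty$.

For the alternatives, group the environments into $\lfloor K/2\rfloor$ pairs and draw an independent uniform $\sigma$ for each pair. Let $\mathbb E[\xi|X]$ equal $f_\sigma$ in one member of the pair and $-f_\sigma$ in the other. In a leftover environment, let it be $0$.

In every alternative, $m^{(e,S)}=0$ unless $S\supseteq T$. So (1.1) holds with $S^\star=\emptyset$ and $m^\star=0$, and $\mathsf b(S)=\mathsf d(S)=0$ for $S\not\supseteq T$. For $S\supseteq T$,
$$\mathsf b(S)=a^23^{-|T|},\qquad\mathsf d(S)=\frac{2\lfloor K/2\rfloor}Kv\rho^2\ge\frac{v\rho^2}2 .$$
Thus all these instances lie in $\mathcal P$. Let $P_1$ be the mixture of the alternatives.

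**Step 2. The second moment.** One observation has likelihood ratio $1\pm\xi f_\sigma(X)$ with respect to $P_0$. For independent $\sigma$ and $\tilde\sigma$,
$$\int f_\sigma f_{\tilde\sigma}=v\rho^2Z_1\cdots Z_k,$$
where $Z_j=D^{-1}\langle\sigma^j,\tilde\sigma^j\rangle$ are independent averages of $D$ random signs. With $\theta=2nv\rho^2$,
$$1+\chi^2(P_1,P_0)=\big\{\mathbb E(1+v\rho^2Z_1\cdots Z_k)^{2n}\big\}^{\lfloor K/2\rfloor}\le\big\{\mathbb Ee^{\theta Z_1\cdots Z_k}\big\}^{\lfloor K/2\rfloor}.$$

For $k=1$, the last expectation is at most $e^{\theta^2/(2D)}$. For $k\ge2$ we have $\theta\le D/2$. Integrating out $Z_1$, then using $e^x\le1+xe^x$ and $|Z_j|\le1$, gives
$$\mathbb Ee^{\theta Z_1\cdots Z_k}\le\mathbb E\exp\Big\{\frac{\theta^2Z_2^2\cdots Z_k^2}{2D}\Big\}\le1+\frac{\theta^2}{2D^{k-1}}\mathbb E\big[Z_2^2e^{DZ_2^2/8}\big]\le1+\frac{6\theta^2}{D^k}.$$
The final inequality uses $Z_2^2\le8D^{-1}e^{DZ_2^2/8}$ and $\mathbb Ee^{DZ_2^2/4}\le\sqrt2$.

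In both cases $\chi^2(P_1,P_0)\le e^{12c_0}-1$. For $c_0\le0.01$, the total variation distance is below $0.2$. The two targets are $a\|\zeta\|_2$ apart. So in some instance, any estimator errs by at least half this distance with probability at least $0.4$. ∎

### B.2 Three Block Systems

Let $\alpha>0$ denote the exponent of the class in question. In each construction $v$ is a constant. We check that $a\zeta+f_\sigma$ belongs to the class whenever $\rho\le D^{-\alpha}$ and $a\in[0,1]$.

**Approximation classes.** Take $T=\{1\}$ and $D=2^q$ with $q\ge1$. Let $\Lambda(x)=1-|2x-1|$ be the tent map (Telgarsky, 2016). Fix a nonzero piecewise linear $\psi$ supported in $[1/4,3/4]$, with $|\psi|\le1$ and $\int\psi=0$.

Index the intervals $I_i$ of length $D^{-k}$ by their first $k$ digits in base $D$. The iterate $\Lambda^{kq}$ maps each $I_i$ affinely onto $[0,1]$. Put $\varphi_i=\mathbf 1_{I_i}\cdot\psi\circ\Lambda^{kq}$. Then
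$$f_\sigma(x)=\rho\,\psi(\Lambda^{kq}(x_1))\prod_{j\le k}\sigma^j_{i_j(x_1)} .$$
For $s\le D$, the linear function $a\zeta$ approximates $a\zeta+f_\sigma$ within $\rho\le s^{-\alpha}$. For $s>D$, put $\beta=\alpha\vee1$ and build a network in three stages.

1. A network of bounded width and depth $O(\log D)$ computes $\psi\circ\Lambda^{kq}$ exactly. In parallel, iterate $z\mapsto2z-H(z)$ for $kq$ steps, where $H$ rises linearly from $0$ to $1$ on $[\frac12-\frac14D^{-k},\frac12+\frac14D^{-k}]$. On the middle half of each $I_i$, the values $H(z)$ are exactly the binary digits of $x_1$. This yields $i_1,\dots,i_k$ wherever $\psi\circ\Lambda^{kq}\ne0$.
2. The table $m/D\mapsto D^{-\beta}\sigma^j_m$ extends, by a sum of bumps, to a function of bounded $\beta$-Hölder norm. By Fact 1 and rescaling of the output, a network computes $\sigma^j_{i_j}$ within $C(D/s)^\beta$. Clip its output to $[-1,1]$.
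3. Multiplication of $k+1$ numbers in $[-1,1]$ is infinitely smooth, so Fact 1 computes it within $Cs^{-\beta}$.

The network has width $O(\sqrt s\log s)$ and depth $O(\log s)$. Its error is at most $C\rho(D/s)^\beta\le Cs^{-\alpha}$. Hence $a\zeta+f_\sigma\in\mathcal A(\alpha,A)$ for a large constant $A$.

**Composition models.** Choose a pair $(\beta,t)$ of the model with $\beta/t=\alpha$. Take $D=M^t$, and let $T=[kt]$ be split into $k$ groups $x^{(1)},\dots,x^{(k)}$ of $t$ coordinates. Fix a nonzero $\psi\in C^\infty$ supported in $(0,1)$, with $|\psi|\le1$ and $\int\psi=0$.

Let $\psi_1,\dots,\psi_D$ be the copies of $\psi^{\otimes t}$ rescaled to the cubes of side $1/M$. Put $\varphi_i=\prod_j\psi_{i_j}(x^{(j)})$. Then $f_\sigma=\rho\prod_ju_j$, where $u_j=\sum_m\sigma^j_m\psi_m(x^{(j)})$. Each $\rho u_j$ has bounded $\beta$-Hölder norm, since $\rho\le M^{-\beta}$. This handles $k=1$.

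For $k\ge2$, the function $\phi(z)=(z^2\wedge4\rho^2)/(4\rho)$ is bounded and $1$-Lipschitz, and
$$yz/\rho=\phi(y+z)-\phi(y-z)\qquad\text{for }|y|,|z|\le\rho .$$
Applying this identity $k-1$ times builds $f_\sigma$ from the $\rho u_j$, using only $\phi$, sums and differences. The function $\phi$ is admissible because $\mathcal O$ contains a pair with $\beta=1$.

Sums, differences, the identity and the products in $a\zeta$ are smooth bivariate maps on bounded ranges. After a smooth cutoff they are admissible, because $\mathcal O^\star$ contains a pair with $t\ge2$. The required memberships therefore hold once $d\ge kt$ and $l,A$ are large enough.

**Hölder classes.** Use the preceding system with $k=1$ and $t=d$.

### B.3 Choice of the Parameters

Below, $c'$ is a small constant, and $D$ is the least admissible value that is at least the stated bound.

- For the term $r_\star$ in both theorems, use Lemma 3(a) with $D\ge D_0\vee N^{1/(2\alpha^\star+1)}$ and $\rho=c'D^{-\alpha^\star}$.
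- For the selection term in Theorem 2, use Lemma 3(b) with $D\ge n^{1/(2\alpha_0+1)}$, $\rho=c'D^{-\alpha_0}$ and $k=2+\lceil C_0(2\alpha_0+1)\rceil$. Then $n\rho^2\le c'^2D$, $K\le D^{k-2}$ and $\rho^2\asymp r_1$.
- For the selection term in Theorem 3, use Lemma 3(b) with $k=1$, $D\ge(n^2K)^{1/(4\alpha_0+1)}$ and $\rho=c'D^{-\alpha_0}$. Then $K(n\rho^2)^2\le c'^4D$ and $\rho^2\asymp r_2$.

All the instances have uniform design and $|Y|\le2$. Taking the larger of the two bounds proves each theorem's lower bound. ∎

## Appendix C. Proofs of the Upper Bounds

We may assume that $N$ exceeds any fixed constant, since otherwise the bounds are trivial.

### C.1 Upper Bound in Theorem 2

If a network approximates a function of $x_S$ uniformly, it still does so after its other inputs are set to zero. Apply Definition 1 with $s=2\vee N^{1/(2\alpha^\star+1)}$ and with $s=2\vee n^{1/(2\alpha_0+1)}$. This gives $\delta_\star^2\lesssim r_\star\log^7N$ and $\delta_1^2\lesssim r_1\log^7N$.

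Since $r_\star\le r_1$, case (II) of Theorem 1 applies with $\tau^2\lesssim r_1\log^7N$. The bound follows from (2.3). Fact 1 extends it to composition models. ∎

### C.2 Upper Bound in Theorem 3

Put $\bar r=r_2+(\log N/N)^{2\alpha^\star}$. We construct statistics $\tilde{\mathsf d}(S)$ such that, with probability at least $0.9$,
$$\tilde{\mathsf d}(S^\star)\le C\bar r,\qquad\tilde{\mathsf d}(S)\ge c\,\mathsf d(S)-Cr_2\quad\text{for all }S.\tag{C.1}$$

Fix $S$. Let $V_j$ be the space of piecewise polynomials in $x_S$ of degree at most $\lfloor\beta^\star\rfloor$ on the dyadic cubes of side $2^{-j}$. Choose $j$ with $2^{jd}\asymp D:=(n^2K)^{1/(4\alpha_0+1)}$. Then
$$D^{-2\alpha_0}=r_2,\qquad D/(n^2K)=r_2^2 .$$
Let $j_0\le j$ be the largest integer with $2^{j_0d}\le N/(C_2\log N)$, for a large constant $C_2$. Split every sample into four folds of size $n'=\lfloor n/4\rfloor$, and put $N'=n'K$. Norms marked $L_2$ refer to Lebesgue measure.

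**Step 1. A pooled pilot.** For each cell $Q$ of $V_{j_0}$, let $\Phi_Q$ be a Lebesgue-orthonormal polynomial basis on $Q$, so that $\|\Phi_Q(x)\|^2\le C/|Q|$. Let $\hat\Sigma_Q$ and $\hat u_Q$ be the averages of $\Phi_Q\Phi_Q^\top$ and $\Phi_QY$ over the $N'$ observations in the first folds. Define
$$\hat m=\sum_Q\Phi_Q^\top\hat b_Q,\qquad\hat b_Q=F(\hat\Sigma_Q)\,\Pi_Q\hat u_Q,\qquad\tilde m=\mathbb E\hat m\in V_{j_0}.$$
Here $F$ applies $z\mapsto1/\max\{z,(2C_0)^{-1}\}$ to the eigenvalues. The map $\Pi_Q$ projects onto the ball of radius $C_3|Q|^{1/2}$, for a large constant $C_3$. Thus $\|\hat m\|_\infty\le C$ always.

A Lipschitz scalar function acts on symmetric matrices as a Lipschitz map in Frobenius norm. So replacing one observation changes $\hat b_Q$ only in the cells containing the old or the new point, and by at most $C/(N'|Q|^{1/2})$. For $w\in L_2$, write $w_Q=\int\Phi_Qw$. The Efron–Stein and Bessel inequalities give
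$$\operatorname{Var}\Big(\int\hat m\,w\Big)\le CN'\sum_Q|Q|\frac{\|w_Q\|^2}{N'^2|Q|}\le\frac{C\|w\|_{L_2}^2}{N'}.\tag{C.2}$$

Now suppose $S=S^\star$. Consider the event that every $Q$ contains at most $2C_0N'|Q|$ points and satisfies $\hat\Sigma_Q\succeq(2C_0)^{-1}I$. It depends only on the values of $X_S$. Since $N'|Q|\ge C_2(\log N)/7$, the scalar and matrix Chernoff bounds (Tropp, 2012) show that it has probability at least $1-N^{-\alpha^\star}$.

On this event, $\hat m$ is ordinary least squares in each cell. Given the values of $X_S$, its mean is the least squares fit to $m^\star$. That fit reproduces the Taylor polynomial of $m^\star$ on $Q$. It maps the remainder, which is $O(2^{-j_0\beta^\star})$, to a polynomial of the same order in sup-norm. Hence
$$\|\tilde m-m^\star\|_\infty^2\lesssim2^{-2j_0\beta^\star}+N^{-2\alpha^\star}\lesssim\bar r\qquad\text{when }S=S^\star.\tag{C.3}$$

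**Step 2. The statistic and its variance.** Let $\Psi$ be a Lebesgue-orthonormal basis of $V_j$, whose dimension is $O(D)$. Let $\hat\theta_e$ be the average of $(Y-\hat m(X))\Psi(X)$ over the second fold of environment $e$. Its mean is
$$\theta_e=\int(m^{(e,S)}-\tilde m)\Psi p_e .$$
The remaining two folds give an independent copy $(\hat\theta'_e)_e$. Define
$$\tilde{\mathsf d}(S)=\frac1K\sum_e\langle\hat\theta_e,\hat\theta_e'\rangle,\qquad\nu(S)=\mathbb E\tilde{\mathsf d}(S)=\frac1K\sum_e\|\theta_e\|^2 .$$

Let $\Omega$ be the covariance matrix of the stacked vector $(\hat\theta_e)_e$. For $z=(z_e)_e$, put $g_e=z_e^\top\Psi$. Given the pilot, $\sum_e\langle z_e,\hat\theta_e\rangle$ has variance at most $C\|z\|^2/n'$. By (C.2), its conditional mean has variance at most
$$C\Big\|\sum_eg_ep_e\Big\|_{L_2}^2\Big/N'\le CK\|z\|^2/N'=C\|z\|^2/n' .$$
Thus $\Omega\preceq(C/n)I$ in dimension $O(KD)$, and
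$$\operatorname{Var}\tilde{\mathsf d}(S)=\frac{2\theta^\top\Omega\theta+\operatorname{tr}\Omega^2}{K^2}\lesssim\frac{\nu(S)}N+r_2^2 .$$
Since $1/N\le r_2$, Chebyshev's inequality and a union bound show that, with probability at least $0.9$,
$$|\tilde{\mathsf d}(S)-\nu(S)|\le\nu(S)/2+Cr_2\qquad\text{for all }S.\tag{C.4}$$

**Step 3. The mean of the statistic.** Bessel's inequality and (C.3) give $\nu(S^\star)\lesssim\bar r$.

For general $S$, choose $q_e\in V_j$ with $\|q_e-m^{(e,S)}\|_\infty\le C\sqrt{r_2}$, and put $g_e=q_e-\tilde m\in V_j$. Then
$$\|\theta_e\|\,\|g_e\|_{L_2}\ge\int(m^{(e,S)}-\tilde m)g_ep_e\ge\|g_e\|_{2,e}\big(\|g_e\|_{2,e}-C\sqrt{r_2}\big).$$
The norms $\|\cdot\|_{L_2}$ and $\|\cdot\|_{2,e}$ are equivalent, so $\|\theta_e\|^2\ge c\|m^{(e,S)}-\tilde m\|_{2,e}^2-Cr_2$. The function $\tilde m$ depends only on $x_S$ and is the same in every environment. Averaging over $e$ therefore gives $\nu(S)\ge c\,\mathsf d(S)-Cr_2$. Together with (C.4), this proves (C.1).

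**Step 4. Least squares over the accepted sets.** Accept $S$ if $\tilde{\mathsf d}(S)\le C\bar r$, with $C$ as in (C.1). Let $\mathcal N_S$ be a sup-norm $\sqrt{r_\star}$-net of the members of $\mathcal C^\star$ that depend only on $x_S$. By Kolmogorov and Tikhomirov (1959), we can take $\log|\mathcal N_S|\lesssim r_\star^{-1/(2\alpha^\star)}=Nr_\star$.

Let $\hat g\in\mathcal N_{\hat S}$ minimize $\hat{\mathsf R}$ over the nets of all accepted sets, with $\hat g=0$ if no set is accepted. On the event (C.1), $S^\star$ is accepted and $\mathsf d(\hat S)\le C\bar r$.

Apply Lemma 2 to $\bigcup_S\mathcal N_S$, with $h_i^0=m^\star$ and constant $B$ and $t$. Compare $\hat g$ with the point of $\mathcal N_{S^\star}$ nearest to $m^\star$, and use Lemma 1. With total probability at least $0.8$,
$$\tfrac38\|\hat g-m^\star\|_2^2\le Cr_\star+2\mathsf b(\hat S)\le Cr_\star+2\omega(C\bar r).$$

If $\beta^\star>d/4$, then $2\alpha^\star>4\alpha^\star/(4\alpha^\star+1)\ge4\alpha_0/(4\alpha_0+1)$. Hence $\bar r\lesssim r_2$, and (2.3) gives the claim.

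Under the stated bound on $\Gamma$, there are two cases. If $\bar r\le2r_2$, then (2.3) again gives the claim. Otherwise $\bar r\le2(\log N/N)^{2\alpha^\star}$, so $\omega(C\bar r)\lesssim\Gamma\bar r\lesssim r_\star$. ∎

## References

Anthony, M. and Bartlett, P. L. (1999). *Neural Network Learning: Theoretical Foundations*. Cambridge University Press.

Aronow, P. M. and Lopatto, P. (2026). Nearly-minimax variance estimation under rough random design. arXiv:2607.13170.

Barron, A., Birgé, L. and Massart, P. (1999). Risk bounds for model selection via penalization. *Probab. Theory Related Fields* 113.

Bartlett, P. L., Harvey, N., Liaw, C. and Mehrabian, A. (2019). Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. *J. Mach. Learn. Res.* 20.

Fan, J., Fang, C., Gu, Y. and Zhang, T. (2024). Environment invariant linear least squares. *Ann. Statist.* 52.

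Fan, J., Gu, Y. and Zhou, W.-X. (2024). How do noise tails impact on deep ReLU networks? *Ann. Statist.* 52.

Goddard, A., Xiang, Y. and Soloveychik, I. (2022). Lower bounds on the error probability for invariant causal prediction. arXiv:2206.14362.

Gu, Y., Fang, C., Bühlmann, P. and Fan, J. (2024). Causality pursuit from heterogeneous environments via neural adversarial invariance learning. arXiv:2405.04715, version of November 2025.

Gu, Y., Fang, C., Xu, Y., Guo, Z. and Fan, J. (2025). Fundamental computational limits in pursuing invariant causal prediction and invariance-guided regularization. arXiv:2501.17354.

Heinze-Deml, C., Peters, J. and Meinshausen, N. (2018). Invariant causal prediction for nonlinear models. *J. Causal Inference* 6.

Ingster, Yu. I. and Sapatinas, T. (2009). Minimax goodness-of-fit testing in multivariate nonparametric regression. arXiv:0910.0936.

Kohler, M. and Langer, S. (2021). On the rate of convergence of fully connected deep neural network regression estimates. *Ann. Statist.* 49.

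Kolmogorov, A. N. and Tikhomirov, V. M. (1959). ε-entropy and ε-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14.

Li, S. and Zhang, L. (2024). FAIRM: Learning invariant representations for algorithmic fairness and domain generalization with minimax optimality. arXiv:2404.01608.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. *COLT*.

Lu, J., Cheng, G. and Liu, H. (2016). Nonparametric heterogeneity testing for massive data. arXiv:1601.06212.

Lu, J., Shen, Z., Yang, H. and Zhang, S. (2021). Deep network approximation for smooth functions. *SIAM J. Math. Anal.* 53.

Montanari, A., Reichman, D. and Zeitouni, O. (2015). On the limitation of spectral methods: From the Gaussian hidden clique problem to rank-one perturbations of Gaussian tensors. *NeurIPS*.

Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

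Peters, J., Bühlmann, P. and Meinshausen, N. (2016). Causal inference by using invariant prediction: Identification and confidence intervals. *J. R. Stat. Soc. B* 78.

Pfister, N., Williams, E. G., Peters, J., Aebersold, R. and Bühlmann, P. (2021). Stabilizing variable selection and regression. *Ann. Appl. Stat.* 15.

Rojas-Carulla, M., Schölkopf, B., Turner, R. and Peters, J. (2018). Invariant models for causal transfer learning. *J. Mach. Learn. Res.* 19.

Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.* 48.

Telgarsky, M. (2016). Benefits of depth in neural networks. *COLT*.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Zhang, X., Mazumder, R. and Taeb, A. (2026). Convex mixed-integer programming for invariant predictions from multi-environment data. arXiv:2610.38942.

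Zhou, Y., Li, B., Hu, H.-M., Wang, H., Zhang, X. and Zhang, R. (2026). Is spurious correlation removal always learnable? arXiv:2606.12930.
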